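# A short proof of Suzuki's theorem on rigid maximal inclusions of crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki proved that suitable inner perturbations of free group actions on purely infinite simple C\*-algebras give rigid crossed product inclusions without intermediate C\*-algebras. We deduce both conclusions from one averaging statement. The proof uses no K-theory, no real rank zero and no dynamics on spaces of projections. It also removes Suzuki's fixed point hypothesis, and shows that the absence of intermediate algebras does not require pure infiniteness.

## 1. Introduction

Let $F$ be the free group with basis $S=\{s_1,s_2,\dots\}$. Tensor products are minimal, crossed products are reduced, and simple C\*-algebras are nonzero.

An action $\alpha$ of $F$ on a unital C\*-algebra is *approximately inner* if each $\alpha_g$ is a pointwise norm limit of inner automorphisms. An action $\gamma$ is an *inner perturbation* of $\alpha$ if each $\gamma_g\alpha_g^{-1}$ is inner. An inclusion $C\subset D$ is *rigid* if $\mathrm{id}_D$ is the only completely positive map $D\to D$ that fixes $C$ pointwise.

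**Theorem.** *Let $A$ be a unital separable simple C\*-algebra, and let $\alpha\colon F\curvearrowright A$ be approximately inner. There is an inner perturbation $\gamma$ of $\alpha$ such that, for every action $\beta\colon F\curvearrowright B$ on a simple C\*-algebra, the inclusion*
$$C:=B\rtimes_\beta F\ \subset\ D:=(A\otimes B)\rtimes_{\gamma\otimes\beta}F$$
*has the following properties.*

1. *There is no C\*-algebra strictly between $C$ and $D$.*
2. *If $A$ is purely infinite, the inclusion is rigid.*

The algebra $B$ need not be unital or separable.

### Previous results

The Main Theorem of Suzuki [12] is this statement under the additional assumptions that $B^\beta\ne0$ and that $A$ is purely infinite in both parts. It followed his first examples of minimal ambient nuclear C\*-algebras [11]. I know of no proof other than the original one.

Later work treats related inclusions with commutative coefficient algebras. Amrutam, Glasner and Glasner [2] study the algebras between $C_r^*(\Gamma)$ and $C(X)\rtimes\Gamma$ for uniformly rigid flows. Amrutam and Liu [3, Theorem D] treat $C(X)\rtimes\Gamma\subset(C(X)\otimes A)\rtimes\Gamma$ when the kernel of the action on $A$ is minimal on $X$ and has an averaging property. These results do not cover Suzuki's theorem.

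### What is new

The proof in [12] has four stages:

- It constructs an action that is minimal on spaces of pairs of projections with prescribed $K_0$-classes and has large stabilizers (Lemma 2.4, Propositions 2.5 and 4.4).
- It classifies the invariant closed self-adjoint subspaces of $A$ by an iteration based on real rank zero (Proposition 3.1).
- It averages over the stabilizers of elements $p\otimes b$ with $b\in B^\beta$ (Theorem 3.3 and the Appendix).
- It proves rigidity by a separate argument in multiplier algebras (Lemma 4.7 and Theorem 4.8).

Here both parts follow from Proposition 2 below. It says that the maps
$$x\longmapsto v\,(\mathrm{id}\otimes\varphi)(E(x))\,v^*\otimes b$$
are limits of maps $x\mapsto\sum c_jxc_j^*$ with $c_j\in C$. They therefore preserve every intermediate algebra and commute with every bounded $C$-bimodule map.

In place of invariant subspaces, we then only meet unitarily invariant *subalgebras* of $A$, which a few commutator identities determine. The hypothesis $B^\beta\neq0$ disappears because we correct for $\beta$ separately in each term of the average.

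Section 6, which is not needed for the Theorem, shows that for $A\ne\mathbb C$ the inclusion is rigid exactly when $A$ has no tracial state.

### Credit for the ingredients

Our perturbation is one half of that in [12, Proposition 4.4]. The use of excision in Lemma 1 follows [12], and the last step of Section 5 is a shortened form of [12, Lemma 4.7]. The norm estimate in Proposition 2 is Powers' [10]. Averaging along elements that act almost trivially appears in [2], and Powers averaging with commutative coefficients appears in [4]. Lemma 3 is the C\*-form of an argument of Herstein [8]. All of these steps are proved below.

## 2. Conventions and quoted facts

We identify $B$ with $1\otimes B$. Let $u_g$ be the canonical unitary multipliers of $D$, and let $E\colon D\to A\otimes B$ be the canonical expectation. We represent $D$ faithfully on $\ell^2(F,\mathcal H)$, with $A\otimes B$ acting diagonally and $u_g$ acting by left translation. An approximate unit of $B$ is also one for $D$. For a state $\varphi$ of $B$, put
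$$\sigma_\varphi=(\mathrm{id}_A\otimes\varphi)\circ E\colon D\to A .$$

Besides basic C\*-algebra theory, including multiplicative domains [5, §1.5], the proof of the Theorem uses three classical facts. The proof in [12] also relies on them or on close variants.

**(F1) Excision** ([1]; [5, Theorem 1.4.10]). If $\varphi$ is a pure state of $B$, $Y\subset B$ is finite and $\varepsilon>0$, then there is $e\in B_+$ with $\|e\|=1$ and $\|eye-\varphi(y)e^2\|<\varepsilon$ for all $y\in Y$.

**(F2) Weak amenability of free groups** ([7]; [5, §12.3]). There are finitely supported functions $m_k$ on $F$, tending pointwise to $1$, whose Schur multipliers $[m_k(gh^{-1})]_{g,h}$ have uniformly bounded completely bounded norms.

These multipliers send $zu_g$ to $m_k(g)zu_g$ for $z\in A\otimes B$. By density, every $x\in D$ is therefore the norm limit of $\sum_g m_k(g)E(xu_g^*)u_g$.

**(F3) Proper infiniteness** [6]. If $p$ is a nonzero projection in a purely infinite simple C\*-algebra $A$, then there are $z_1,z_2\in pAp$ with $z_1^*z_1=z_2^*z_2=p$ and $z_1z_1^*+z_2z_2^*\le p$.

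For a C\*-subalgebra $Q\subset D$, a *$Q$-average* is a map on $D$ of the form
$$x\mapsto\sum_{j=1}^m c_jxc_j^*,\qquad c_j\in Q,\quad \sum_jc_jc_j^*\le1 .$$
Such maps are contractions, and they form a convex set.

## 3. The perturbation and the averaging statement

Choose a dense sequence $(a_k)$ in $A$. Choose a sequence of unitaries $(v_n)$ in which each member of a countable dense subset of the unitary group of $A$ occurs infinitely often. Since $\alpha$ is approximately inner, there are unitaries $w_n$ with $\|\alpha_{s_n}(a_k)-w_na_kw_n^*\|<1/n$ for $k\le n$. Define an action $\gamma$ by
$$\gamma_{s_n}=\mathrm{Ad}(v_nw_n^*)\circ\alpha_{s_n}.$$
It is an inner perturbation of $\alpha$, because the inner automorphisms form a normal subgroup. We have $\|\gamma_{s_n}(a_k)-v_na_kv_n^*\|<1/n$ for $k\le n$. Hence:

> $(*)$ For every unitary $v\in A$, finite set $Z\subset A$ and $\varepsilon>0$, infinitely many $s\in S$ satisfy $\|\gamma_s(a)-vav^*\|<\varepsilon$ for all $a\in Z$.

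From now on, fix $B$ and $\beta$.

**Lemma 1.** *Let $\varphi$ be a pure state of $B$ and let $b\in B$ be a positive contraction. On $B$, the map $y\mapsto\varphi(y)b$ is a pointwise norm limit of $B$-averages.*

*Proof.* We compute in the unitization of $B$. Given a finite set $Y\subset B$ and $\varepsilon>0$, take $e$ as in (F1). Put $k=ef(e)$, where $f(t)=1/\max(t,\frac12)$. Since $0\le f\le2$,
$$\|k(y-\varphi(y))k\|\le4\varepsilon\qquad(y\in Y).$$
The left ideal $L=\{c\in B:ck=c\}$ contains $(e-\frac12)_+\ne0$. By simplicity there are finitely many $l_j\in L$ and $d_j\in B$ with $\|b^{1/2}-\sum l_jd_j\|<\varepsilon$.

Put $h=\sum l_jl_j^*$ and $h_\delta=h(h+\delta)^{-1}$ for $\delta>0$. Then
$$\|(1-h_\delta)l_j\|^2\le\|(1-h_\delta)^2h\|\le\delta ,$$
so we can fix $\delta$ with $\|(1-h_\delta)b^{1/2}\|<2\varepsilon$.

Let $c_j=b^{1/2}(h+\delta)^{-1/2}l_j\in L$. The element $b'=\sum c_jc_j^*=b^{1/2}h_\delta b^{1/2}$ is a contraction within $2\varepsilon$ of $b$. Since $c_jk=c_j$, for $y\in Y$ we get
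$$\Big\|\sum c_jyc_j^*-\varphi(y)b'\Big\|=\Big\|\sum c_jk(y-\varphi(y))kc_j^*\Big\|\le4\varepsilon.\qquad\blacksquare$$

**Proposition 2.** *Let $\varphi$ be a pure state of $B$, $b\in B$ a positive contraction and $v\in A$ a unitary. Then*
$$T\colon D\to D,\qquad T(x)=v\sigma_\varphi(x)v^*\otimes b,$$
*is a pointwise norm limit of $C$-averages.*

*Proof.* All the maps involved are linear contractions. So it suffices to approximate $T$ on a finite set of monomials $x=(a\otimes y)u_g$ with $\|a\|,\|y\|\le1$.

Fix $n$. By $(*)$ and Lemma 1, choose distinct $t_1,\dots,t_n\in S$ and $B$-averages $\theta_1,\dots,\theta_n$ such that, for each of the given monomials, no letter $t_i^{\pm1}$ occurs in the reduced word $g$, and
$$\|\gamma_{t_i}(a)-vav^*\|<\tfrac1n,\qquad \|\theta_i(y)-\varphi(y)\beta_{t_i}^{-1}(b)\|<\tfrac1n .$$
Since $u_{t_i}B\subset C$, the map
$$R=\frac1n\sum_{i=1}^n\mathrm{Ad}(u_{t_i})\circ\theta_i$$
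is a $C$-average.

If $g=1$, then
$$R(x)=\frac1n\sum_i\gamma_{t_i}(a)\otimes\beta_{t_i}(\theta_i(y)),$$
which is within $2/n$ of $vav^*\otimes\varphi(y)b=T(x)$.

If $g\ne1$, then $T(x)=0$, and $x_i=u_{t_i}\theta_i(x)u_{t_i}^*$ is a contraction in $(A\otimes B)u_{t_igt_i^{-1}}$. Let $P_i$ be the projection of $\ell^2(F,\mathcal H)$ onto the functions supported on reduced words with first letter $t_i$. These projections are mutually orthogonal.

If a reduced word $w$ does not begin with $t_i$, then $t_igt_i^{-1}w$ is reduced and does begin with $t_i$. Thus $x_i(1-P_i)=P_ix_i(1-P_i)$, and
$$\sum_ix_i=X+X',\qquad X=\sum_ix_iP_i,\quad X'=\sum_iP_ix_i(1-P_i).$$
Orthogonality gives $XX^*\le n$ and $X'^*X'\le n$. Hence $\|R(x)\|\le2/\sqrt n$.

As $n$ is arbitrary, the proposition follows. $\blacksquare$

## 4. There are no intermediate algebras

**Lemma 3.** *Let $N\subset A$ be a C\*-subalgebra containing $1$ such that $vNv^*\subset N$ for all unitaries $v\in A$. Then $N=\mathbb C1$ or $N=A$.*

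*Proof.* Differentiating $e^{ith}xe^{-ith}$ at $t=0$, for $h=h^*\in A$ and $x\in N$, gives $[A,N]\subset N$. For $x,y\in N$ and $a,c\in A$, we obtain in turn
$$[x,y]a=[x,ya]-y[x,a]\in N,\qquad c[x,y]a=[c,[x,y]a]+[x,y]ac\in N .$$
So $N$ contains the ideal generated by $[x,y]$. As $A$ is simple, either $N=A$ or $N$ is commutative.

In the second case let $x=x^*\in N$ and $a\in A$. Then $[x,[x,a]]=0$, so $e^{itx}ae^{-itx}=a+it[x,a]$ for all real $t$. The left side is bounded in $t$, so $[x,a]=0$. Thus $x$ is central, and hence scalar. $\blacksquare$

*Proof of part 1 of the Theorem.* Let $C\subset M\subset D$ be a C\*-algebra. Using an approximate unit of $B$, we see that $Mu_g\subset M$ for all $g$. Put
$$N=\{a\in A: a\otimes B\subset M\}.$$
This is a C\*-subalgebra of $A$ containing $1$.

Every $C$-average preserves $M$, and positive contractions span $B$. So Proposition 2 gives
$$v\sigma_\varphi(M)v^*\subset N\tag{1}$$
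for all pure states $\varphi$ of $B$ and all unitaries $v\in A$. Also $N\subset\sigma_\varphi(M)$, since $\sigma_\varphi(a\otimes y)=\varphi(y)a$. Hence Lemma 3 applies to $N$.

If $N=A$, then $M$ contains every $(A\otimes B)u_g$, so $M=D$.

Suppose that $N=\mathbb C1$. Let $x\in M$ and $x_g=E(xu_g^*)$. By (1), $(\mathrm{id}\otimes\varphi)(x_g)$ is a scalar for every pure state $\varphi$. Fix a state $\omega$ of $A$. Then
$$x_g-1\otimes(\omega\otimes\mathrm{id})(x_g)$$
is annihilated by all these slice maps $\mathrm{id}\otimes\varphi$, which separate the points of $A\otimes B$. So $x_g\in B$ for all $g$, and (F2) gives $x\in C$. Thus $M=C$. $\blacksquare$

## 5. Rigidity

*Proof of part 2 of the Theorem.* Let $\Phi\colon D\to D$ be completely positive with $\Phi|_C=\mathrm{id}$. It fixes an approximate unit of $D$, so it is contractive. Its multiplicative domain contains $C$, so it is a $C$-bimodule map. Therefore $\Phi$ commutes with all $C$-averages, and hence with every map $T$ of Proposition 2.

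Fix a pure state $\varphi$ of $B$ and $b_0\in B_+$ with $\varphi(b_0)=1$. Define a unital completely positive map on $A$ by
$$\Psi(a)=\sigma_\varphi(\Phi(a\otimes b_0)).$$
Evaluating $\Phi T=T\Phi$ at $a\otimes b_0$ gives $\Phi(vav^*\otimes b)=v\Psi(a)v^*\otimes b$. Taking first $v=1$ and then a general unitary $v$, we get
$$\Phi(a\otimes b)=\Psi(a)\otimes b,\qquad \Psi(vav^*)=v\Psi(a)v^* .\tag{2}$$
Since $(A\otimes B)C$ spans a dense subspace of $D$, it remains to prove that $\Psi=\mathrm{id}_A$. Pure infiniteness is used only in this last step.

Let $p\in A$ be a projection other than $0$ and $1$. For $a\in pAp$ put $\Theta(a)=(1-p)\Psi(a)(1-p)$. If $w$ is a unitary of $pAp$, then (2) with $v=w+1-p$ gives $\Theta(waw^*)=\Theta(a)$. Since unitaries span $pAp$, it follows that $\Theta(ac)=\Theta(ca)$ for all $a,c\in pAp$. With $z_1,z_2$ as in (F3),
$$0\le2\Theta(p)=\Theta(z_1z_1^*+z_2z_2^*)\le\Theta(p).$$
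So $\Theta(p)=0$, and positivity of $\Psi(p)$ gives $(1-p)\Psi(p)=0$. The same argument for $1-p$ gives $p\Psi(1-p)=0$. Hence $\Psi(p)=p\Psi(p)=p$.

Thus every projection is fixed by $\Psi$, and so lies in its multiplicative domain. Consequently $\Psi$ is the identity on the C\*-algebra generated by the projections. This algebra is unitarily invariant, and it is not $\mathbb C1$ by (F3). By Lemma 3 it equals $A$. $\blacksquare$

This completes the proof of the Theorem, and with it of the Main Theorem of [12].

## 6. Complement: the exact condition for rigidity

**Proposition 4.** *In the setting of the Theorem, with $\gamma$ as in Section 3, suppose that $A\ne\mathbb C$. Then $C\subset D$ is rigid if and only if $A$ has no tracial state.*

*Proof.* A tracial state $\tau$ of $A$ is $\gamma$-invariant, because $\gamma$ is approximately inner. The equivariant expectation $\tau\otimes\mathrm{id}\colon A\otimes B\to B$ then induces a conditional expectation of $D$ onto $C\neq D$. So the inclusion is not rigid.

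Now suppose that $A$ has no tracial state. By Section 5, it suffices to show that a unital completely positive map $\Psi\colon A\to A$ commuting with all inner automorphisms is the identity. Let $\omega$ be a pure state of $A$ and put $\psi=\omega\circ\Psi$. We show that $\psi=\omega$.

Let $L=\{a:\omega(a^*a)=0\}$. Purity gives $\ker\omega=L+L^*$ [9, Proposition 3.13.6]. In particular $L\ne0$.

For self-adjoint $h\in L\cap L^*$, the automorphisms $\mathrm{Ad}(e^{ith})$ preserve $\omega$, and hence preserve $\psi$. Differentiating shows that $\psi$ is tracial on the C\*-algebra $L\cap L^*$, which contains $L^*AL$.

As $A$ is simple and unital, $1=\sum l_jd_j$ for finitely many $l_j\in L$ and $d_j\in A$. Then $r=\sum l_jl_j^*$ is invertible. Replacing $l_j$ by $r^{-1/2}l_j$, we may assume that $\sum l_jl_j^*=1$. The positive functional $\tau(a)=\sum_j\psi(l_j^*al_j)$ satisfies
$$\tau(ac)=\sum_{j,k}\psi\big((l_j^*al_k)(l_k^*cl_j)\big)=\sum_{j,k}\psi\big((l_k^*cl_j)(l_j^*al_k)\big)=\tau(ca).$$
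Since $A$ has no tracial state, $\tau=0$. For $l\in L$ we then have
$$\psi(l^*l)=\sum_j\psi\big((l^*l_j)(l_j^*l)\big)=\tau(ll^*)=0 .$$
By the Cauchy–Schwarz inequality, the state $\psi$ vanishes on $L+L^*=\ker\omega$. So $\psi=\omega$. Pure states separate the points of $A$, and therefore $\Psi=\mathrm{id}_A$. $\blacksquare$
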